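\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,tikz}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\def\N{\mathbb{N}}
\def\ewt{\mathrm{ewt}}
\def\df{\mathrm{def}}
\def\la{\lambda}
\def\ep{\varepsilon}

\begin{document}

\title[The maximum effective weight]{Combinatorics of numerical semigroups with\\ maximum effective weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Pflueger's conjecture that the effective weight of a numerical semigroup of genus $g$ is at most $\lfloor (g+1)^2/8\rfloor$. This follows from a finer inequality that involves the multiplicity. We also determine the cases of equality for all $g\geq10$: there are two if $g\equiv1\pmod 4$, and one otherwise. The proofs are combinatorial and use no machine computation.
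\end{abstract}

\maketitle

\section{Introduction}

Numerical semigroups~\cite{Kap} connect additive combinatorics with the geometry of algebraic curves. A {\em numerical semigroup} is a subset $S$ of $\N=\{0,1,2,\ldots\}$ that contains $0$, is closed under addition and has finite complement. The members of $\N\setminus S$ are the {\em gaps} of $S$. Their number is the {\em genus} $g$, and the largest of them is the {\em Frobenius number} $F$. A {\em generator} of $S$ is a nonzero element that is not a sum of two nonzero elements, and the smallest generator is the {\em multiplicity} $m$. The {\em effective weight} of $S$ is
$$
\ewt(S)=|\{(a,b): a\text{ is a generator},\ b\text{ is a gap},\ a<b\}|.
$$

If $a$ is allowed to be any nonzero element of $S$, the same count gives the classical weight of a Weierstrass point. Pflueger~\cite{Pfl} introduced the effective weight in order to improve the classical bound on the codimension of Weierstrass loci.

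\begin{theorem}[Pflueger]
In the moduli space of pointed smooth complex curves of genus $g$, every irreducible component of the locus with Weierstrass semigroup $S$ has codimension at most $\ewt(S)$.
\end{theorem}

The largest classical weight in genus $g$ is well known to be $\binom g2$. For the effective weight, Pflueger~\cite{Pfl} proposed the following answer, which also appears in Kaplan's survey~\cite{Kap}.

\begin{conj}[Pflueger]\label{conj}
Every numerical semigroup $S$ of genus $g$ satisfies $\ewt(S)\leq\lfloor (g+1)^2/8\rfloor$.
\end{conj}

Pflueger checked Conjecture~\ref{conj} by computer for $g\leq50$ and found semigroups that attain the bound. The case $F<2m$ is elementary. We also recall an announcement by Imathiu-Jones of cases in which $F/m$ is small; we have not consulted that work and claim no priority for such cases. To our knowledge, the general conjecture has remained open.

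In this paper we settle Conjecture~\ref{conj}, which can also be stated as a problem on partitions. Lin, Xiong and Yan~\cite{LXY} compared statistics on partitions with a prescribed perimeter by encoding the boundary of the Young diagram as a $01$-sequence and by constructing injections between marked objects. The same encoding describes numerical semigroups through a known correspondence~\cite{KN,CHK}. Put $w_y=0$ if $y\in S$ and $w_y=1$ otherwise. Reading $0$ as a step to the right and $1$ as a step up, the word $w(S)=w_0w_1\cdots w_F$ traces the boundary of a partition $\la$ with $g$ parts and perimeter $\la_1+g-1=F$. Mark each $0$ whose position is a generator. Then $\ewt(S)$ is the number of boxes above the marked steps; see Fig.~\ref{fig}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.7]
\fill[gray!35] (1,3) rectangle (2,6);
\fill[gray!35] (2,4) rectangle (3,6);
\fill[gray!35] (4,5) rectangle (5,6);
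\draw[gray] (0,0) grid (1,3);
\draw[gray] (0,3) grid (2,4);
\draw[gray] (0,4) grid (3,5);
\draw[gray] (0,5) grid (6,6);
\draw[very thick] (0,0)--(1,0)--(1,3)--(2,3)--(2,4)--(3,4)--(3,5)--(6,5)--(6,6);
\foreach \x/\y in {0.5/-0.3,3.65/4.7,5.5/4.7} \draw (\x,\y) node{\scriptsize $0$};
\foreach \x/\y in {1.7/2.7,2.7/3.7,4.6/4.7} \draw (\x,\y) node{\scriptsize $0^*$};
\foreach \x/\y in {1.2/0.5,1.2/1.5,1.2/2.4,2.2/3.4,3.2/4.4,6.2/5.5} \draw (\x,\y) node{\scriptsize $1$};
\end{tikzpicture}
\end{center}
\caption{The semigroup $S=\langle4,6,9\rangle$ has $w(S)=01110^*10^*100^*01$ and $\ewt(S)=6$.\label{fig}}
\end{figure}

Throughout, we write
$$
h=g+1-m
$$
for the number of gaps larger than $m$, which is also the number of parts of $\la$ larger than $1$. We first bound the effective weight in terms of $m$ and $h$.

\begin{theorem}\label{thm:mult}
Every numerical semigroup $S\neq\N$ satisfies
$$
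\ewt(S)\leq h\cdot\max\{m/2,\ m-h\}.
$$
\end{theorem}

Since $m+h=g+1$, both $mh/2$ and $h(m-h)$ are at most $(g+1)^2/8$. Thus Theorem~\ref{thm:mult} implies Conjecture~\ref{conj}. Its proof also shows that Pflueger's examples are the only extremal ones from genus $10$ on, as his computations suggested.

\begin{theorem}\label{thm:max}
For every $g\geq0$, the maximum effective weight of a numerical semigroup of genus $g$ is $\lfloor (g+1)^2/8\rfloor$. For $g\geq10$, it is attained exactly by the semigroups
$$
\{0\}\cup\{m,m+1,\ldots,3m-g-2\}\cup\{2m,2m+1,\ldots\}
$$
with $|4m-3(g+1)|\leq2$.
\end{theorem}

The proof of Theorem~\ref{thm:mult} has three ingredients:
\begin{enumerate}
\item an injection between letters of $w(S)$, which controls two generators whose sum is congruent to the perimeter modulo $m$;
\item a sumset estimate, which offsets the contribution of the last $m$ letters of $w(S)$;
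\item a factorization of words, which reduces the case $2m<F<3m-1$ to the case $F=3m-1$.
\end{enumerate}

Section~\ref{sec:2} proves Theorem~\ref{thm:mult}, and Section~\ref{sec:3} proves Theorem~\ref{thm:max}. Section~\ref{sec:4} discusses sharpness and raises two questions.

\section{Proof of Theorem~\ref{thm:mult}}\label{sec:2}

Fix $S\neq\N$. We write $[a,b]$ for the set of integers from $a$ to $b$, and {\em class} always means residue class modulo $m$. For a nonzero $a\in S$, let
$$
L(a)=|\{y: m<y<a,\ w_y=1\}|\quad\text{and}\quad R(a)=|\{y: y>a,\ w_y=1\}|.
$$
Then $L(a)+R(a)=h$, and $\ewt(S)$ is the sum of $R(a)$ over the generators $a<F$. Define the {\em defect} of $S$ by
$$
\df(S)=mh-2\,\ewt(S).
$$

\subsection{An injection on the $01$-sequence}
Call a positive integer {\em open} if it is not a sum of two nonzero elements of $S$. Thus the open integers are the gaps and the generators.

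\begin{lemma}\label{lem:open}
The following statements hold.
\begin{itemize}
\item[(a)] If $y$ is open, $s\in S$ and $0<s<y$, then $y-s$ is a gap.
\item[(b)] A generator is the largest open integer in its class. In particular, distinct generators lie in distinct classes.
\item[(c)] If $a,a'\in S$ and $a+a'\equiv F\pmod m$, then $a+a'\geq F+m$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from $y=(y-s)+s$, and (b) follows from (a) by taking $s$ to be a multiple of $m$. If (c) failed, then $F$ would be the sum of $a+a'$ and a nonnegative multiple of $m$, and so would belong to $S$.
\end{proof}

Let $\nu(a)$ be the number of generators $y$ with $a<y<F$.

\begin{lemma}\label{lem:pair}
If $a$ and $a'$ are generators with $2m\leq a\leq a'$ and $a+a'\geq F+m$, then
$$
R(a)+R(a')\leq h-\nu(a).
$$
\end{lemma}
\begin{proof}
Let $Z$ consist of the gaps larger than $a'$ and the generators strictly between $a$ and $F$. Then $|Z|=R(a')+\nu(a)$, and each $y\in Z$ is open and satisfies $a<y\leq F$. Since $L(a)=h-R(a)$, it suffices to construct an injection $\xi$ from $Z$ to the set of gaps in $[m,a-1]$. We use two rules.
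\begin{itemize}
\item If $y\geq a'+m$, put $\xi(y)=y-a'$. Then $m\leq\xi(y)\leq F-a'\leq a-m$.
\item If $y<a'+m$, let $\xi(y)$ be the member of $[a-m,a-1]$ in the class of $y$. Lemma~\ref{lem:open}(b) gives $y\not\equiv a\pmod m$, so $m\leq a-m<\xi(y)<a$.
\end{itemize}
Each rule subtracts a nonzero element of $S$ from $y$, so $\xi(y)$ is a gap by Lemma~\ref{lem:open}(a). The two rules have disjoint images, and the first is injective. Suppose that $y<y'$ have the same image under the second rule. Then $y'-y$ is a positive multiple of $m$, so $y$ is a gap by Lemma~\ref{lem:open}(a). The definition of $Z$ now gives $y>a'$, and hence $y'>a'+m$, a contradiction.
\end{proof}

\subsection{A sumset estimate}
Let $A=\{a_1<\cdots<a_d\}$ be the set $S\cap[m,2m-1]$. All its members are generators, and
\begin{equation}\label{eq:ai}
a_i=m+i-1+L(a_i).
\end{equation}
Define a sequence $\ep_1,\ep_2,\ldots$ by
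$$
\ep_{2i-1}=\ep_{2i}=L(a_i)\quad(1\leq i\leq d),\qquad \ep_l=m-d\quad(l>2d).
$$
It is nonnegative and weakly increasing, because $[m,2m-1]$ contains exactly $m-d$ gaps. Let $f$ be the number of open integers in $[2m,3m-1]$.

\begin{lemma}\label{lem:sum}
We have $f\leq m-d$, and for every $t\geq2$,
$$
\ep_{m-f+1}+\ep_{m-f+2}+\cdots+\ep_{m-f+t}\geq tf/2.
$$
\end{lemma}
\begin{proof}
None of the $d$ integers $m+a_i$ is open, so $f\leq m-d$. Put $l=m-f+1$. As the sequence is weakly increasing, it is enough to prove $\ep_l+\ep_{l+1}\geq f$. If $l\geq2d$, then $\ep_{l+1}=m-d\geq f$.

Suppose that $l\leq 2d-1$, and let $\sigma$ be the $l$-th term of the chain
$$
2m=a_1+a_1<a_1+a_2<a_2+a_2<a_2+a_3<\cdots<a_d+a_d.
$$
No term of the chain is open, and $[2m,3m-1]$ contains only $l-1$ integers that are not open. Hence $\sigma\geq3m$. By~\eqref{eq:ai},
$$
\sigma=a_{\lceil l/2\rceil}+a_{\lceil (l+1)/2\rceil}=2m+l-1+\ep_l+\ep_{l+1},
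$$
and therefore $\ep_l+\ep_{l+1}\geq m-l+1=f$.
\end{proof}

\subsection{The case of large perimeter}\label{sec:large}
In this subsection we assume that $F\geq3m-1$. The generators smaller than $F$ then fall into three disjoint sets: the set $A$, the set $Y$ of generators in $[2m,F-m]$, and the set $X$ of generators in $[F-m+1,F]$. All members of $A\cup Y$ are at most $F-m$. Put $x=|X|$, and let $r\geq1$ be the number of gaps in $[F-m+1,F]$.

Call $a\in A\cup Y$ {\em matched} if $a+a'\equiv F\pmod m$ for some $a'\in A\cup Y$, where $a'=a$ is allowed. By Lemma~\ref{lem:open}(b) and (c), the partner $a'$ is unique and $a\geq F+m-a'\geq2m$. Thus the set $U$ of matched generators is contained in $Y$, and $a\mapsto a'$ is an involution of $U$. Put $V=Y\setminus U$, $u=|U|$ and $v=|V|$.

The classes of the members of $A\cup Y$, together with the classes of $F-a$ for $a\in A\cup V$, are pairwise distinct. Consequently,
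\begin{equation}\label{eq:z}
z:=m-2d-2v-u\geq0.
\end{equation}

\begin{lemma}\label{lem:main}
If $F\geq3m-1$, then $f\geq x+r+u$ and
\begin{equation}\label{eq:main}
\df(S)\geq\sum_{l=1}^{m-u}\ep_l+z(h-m+d)+ux+\binom u2-2xr.
\end{equation}
\end{lemma}
\begin{proof}
The $x+r$ open integers in $[F-m+1,F]$ lie in distinct classes. They exceed all members of $U$, so by Lemma~\ref{lem:open}(b) none of these classes meets $U$. We thus have $x+r+u$ classes that contain an open integer at least $2m$. By Lemma~\ref{lem:open}(a), the member of $[2m,3m-1]$ in each of these classes is open. This proves $f\geq x+r+u$.

Using $m=2d+2v+u+z$ and $L(a)+R(a)=h$, we may write
$$
\df(S)=2\sum_{a\in A\cup V}L(a)+zh+\sum_{a\in U}\bigl(h-R(a)-R(a')\bigr)-2\sum_{a\in X}R(a).
$$
Every $a\in V$ is at least $2m$, so $L(a)\geq m-d$. Hence
$$
2\sum_{a\in A\cup V}L(a)+zh\geq\sum_{l=1}^{m-u}\ep_l+z(h-m+d).
$$
For $a\in U$, Lemmas~\ref{lem:open}(c) and~\ref{lem:pair} give
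$$
h-R(a)-R(a')\geq\nu(\min\{a,a'\})\geq\nu(a).
$$
The number $\nu(a)$ counts all members of $X$ and all members of $U$ larger than $a$, so $\sum_{a\in U}\nu(a)\geq ux+\binom u2$. Finally, $R(a)\leq r$ for $a\in X$. These estimates add up to~\eqref{eq:main}.
\end{proof}

Since $h\geq m-d$, the only term on the right of~\eqref{eq:main} that can be negative is the last one.

\begin{prop}\label{prop:large}
If $F\geq3m-1$, then $2d\leq m$ and $\df(S)\geq0$.
\end{prop}
\begin{proof}
The first claim follows from~\eqref{eq:z}. The second is immediate from~\eqref{eq:main} when $x=0$. If $x\geq1$, then $f-u\geq x+r\geq2$, and Lemma~\ref{lem:sum} with $t=f-u$ yields
\begin{equation}\label{eq:chain}
\sum_{l=1}^{m-u}\ep_l\geq\sum_{l=m-f+1}^{m-u}\ep_l\geq\frac{f(f-u)}2\geq\frac{(x+r)^2}2\geq2xr.
\end{equation}
Now~\eqref{eq:main} gives $\df(S)\geq0$.
\end{proof}

\subsection{The case of small perimeter}\label{sec:small}
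For $0\leq i<m$, let $\kappa_im+i$ be the least positive element of $S$ in the class of $i$. The word $\kappa=\kappa_0\kappa_1\cdots\kappa_{m-1}$ is the usual Kunz word of $S$ (see~\cite{Zhu}) with the extra initial letter $\kappa_0=1$.

We have $F<3m$ exactly when all letters of $\kappa$ belong to $\{1,2,3\}$. A word on $\{1,2,3\}$ that starts with $1$ arises from a semigroup if and only if
\begin{equation}\label{eq:kunz}
\text{there are no indices $i,j$ with $\kappa_i=\kappa_j=1$ and $\kappa_{i+j}=3$.}
\end{equation}
Indeed, closure under addition needs checking only for sums below $3m$, and both summands of such a sum lie in $[m,2m-1]$.

Suppose that $F<3m$. The gaps larger than $m$ are the integers $m+j$ with $\kappa_j\geq2$ and the integers $2m+j$ with $\kappa_j=3$. Call an index $i$ {\em new} if $\kappa_i=2$ and $i$ is not a sum of two indices carrying the letter $1$. The generators below $3m$ are the integers $m+i$ with $\kappa_i=1$ and the integers $2m+i$ with $i$ new. Therefore
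\begin{equation}\label{eq:ewt}
\begin{split}
\ewt(S)={}&|\{(i,j): i<j,\ \kappa_i=1,\ \kappa_j\geq2\}|+|\{(i,j):\kappa_i=1,\ \kappa_j=3\}|\\
&+|\{(i,j): i<j,\ i\text{ is new},\ \kappa_j=3\}|.
\end{split}
\end{equation}

\begin{lemma}\label{lem:two}
If $F<2m$, then $\ewt(S)\leq h(m-h)$, with equality if and only if $\kappa=1^{m-h}2^h$.
\end{lemma}
\begin{proof}
The word $\kappa$ consists of $m-h$ letters $1$ and $h$ letters $2$. By~\eqref{eq:ewt}, $\ewt(S)$ counts the pairs in which a $1$ precedes a $2$.
\end{proof}

Now let $2m<F<3m-1$. Following Bacher~\cite{Bac} and Zhu~\cite{Zhu}, we cut $\kappa$ after its last $3$. The prefix has length $m'=F-2m+1<m$ and satisfies~\eqref{eq:kunz}. It is therefore the word of a semigroup $S'$ with multiplicity $m'$ and Frobenius number $3m'-1$.

Let $d',c',r'$ be the numbers of letters $1,2,3$ in the prefix, and let $p,q$ be the numbers of letters $1,2$ in the suffix. Then $d'\geq1$, $r'\geq1$ and $p+q\geq1$. With $h'$ denoting the number of gaps of $S'$ larger than $m'$, we have
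\begin{equation}\label{eq:par}
m'=d'+c'+r',\qquad h'=c'+2r',\qquad m=m'+p+q,\qquad h=h'+q.
\end{equation}
In particular, $m-h=d'-r'+p$. Proposition~\ref{prop:large}, applied to $S'$, gives
\begin{equation}\label{eq:prefix}
2d'\leq m'\quad\text{and}\quad\df(S')\geq0.
\end{equation}
In formula~\eqref{eq:ewt} for $S'$, each index $i$ with $\kappa_i=1$ contributes at most $h'$, and each new index contributes at most $r'$. Hence
\begin{equation}\label{eq:crude}
\ewt(S')\leq d'h'+c'r'.
\end{equation}

\begin{lemma}\label{lem:three}
Let $2m<F<3m-1$. If $p>h$, then $\ewt(S)<h(m-h)$. If $p\leq h$, then
\begin{equation}\label{eq:mid}
\df(S)\geq\df(S')+q(m'-2d')+pc'+q(h-p),
\end{equation}
and all four terms on the right are nonnegative.
\end{lemma}
\begin{proof}
An index of the prefix is new for $S$ if and only if it is new for $S'$. Sorting the pairs in~\eqref{eq:ewt} by whether their indices lie in the prefix or the suffix, we obtain
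\begin{equation}\label{eq:split}
\ewt(S)\leq\ewt(S')+d'q+pr'+pq.
\end{equation}
Together with~\eqref{eq:crude}, this gives $\ewt(S)\leq d'h+c'r'+p(r'+q)$. By~\eqref{eq:par},
$$
h(m-h)-\ewt(S)\geq(p-h)(c'+r')+c'(h-r'),
$$
which is positive when $p>h$. On the other hand,~\eqref{eq:split} gives
\begin{align*}
\df(S)&\geq(m'+p+q)(h'+q)-2\,\ewt(S')-2d'q-2pr'-2pq\\
&=\df(S')+q(m'-2d')+p(h'-2r')+q(h'+q-p).
\end{align*}
This is~\eqref{eq:mid}, and the claim on signs follows from~\eqref{eq:prefix}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:mult}}]
The inequality $\df(S)\geq0$ says that $\ewt(S)\leq mh/2$. Since $F\neq2m$, every $S\neq\N$ is covered by Lemma~\ref{lem:two}, Lemma~\ref{lem:three} or Proposition~\ref{prop:large}.
\end{proof}

\section{Proof of Theorem~\ref{thm:max}}\label{sec:3}

From $g+1=m+h$ we get the two identities
\begin{align}
(g+1)^2-8\,\ewt(S)&=(m-h)^2+4\,\df(S),\label{eq:id1}\\
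(g+1)^2-8\,\ewt(S)&=(m-3h)^2+8\bigl(h(m-h)-\ewt(S)\bigr).\label{eq:id2}
\end{align}
By Theorem~\ref{thm:mult}, their common left side is nonnegative. Call $S$ {\em extremal} if $\ewt(S)=\lfloor(g+1)^2/8\rfloor$. A square is congruent to $0$, $1$ or $4$ modulo $8$, so $S$ is extremal if and only if this left side is at most $4$.

If $S$ is extremal, $g\geq10$ and $\df(S)\geq0$, then~\eqref{eq:id1} and $m+h\geq11$ show that
\begin{equation}\label{eq:ext}
\df(S)\leq1,\qquad |m-h|\leq2,\qquad m\geq5,\qquad h\geq5.
\end{equation}
Moreover, $\df(S)=1$ is possible only if $m=h$.

\subsection{The case of large perimeter}

\begin{lemma}\label{lem:ex1}
No semigroup with $g\geq10$ and $F\geq3m-1$ is extremal.
\end{lemma}
\begin{proof}
Suppose that $S$ is such a semigroup, and use the notation of Section~\ref{sec:large}. By Proposition~\ref{prop:large}, the relations~\eqref{eq:ext} hold and $m-d\geq m/2>2$. We derive a contradiction in each of four cases.

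\smallskip
(i) $x=0$. The right side of~\eqref{eq:main} is then a sum of nonnegative terms and is at most $1$. Hence $u\leq2$. No term $\ep_l$ with $l>2d$ can occur, so $v=z=0$ and $m=2d+u$. As $m\geq5$, we have $d\geq2$. Each $L(a_i)$ occurs twice in the sum and must vanish, so $A=[m,m+d-1]$.

Since $v=z=0$, the classes of $A$, of $F-A$ and of $U$ partition the set of all classes. The integer $2m+d$ lies in $A+A=[2m,2m+2d-2]$ and is not open. By Lemma~\ref{lem:open}(a), the class of $d$ contains no member of $U$, so it is one of the classes of $F-A$. These are $d$ cyclically consecutive classes that end with the class of $F$ and avoid $0,1,\ldots,d-1$. It follows that $F\equiv2d-1\pmod m$.

Now $3m+2d-1$ lies in $A+A+A=[3m,3m+3d-3]$, so $F\leq2m+2d-1$. Since $F\geq3m-1$ and $2d\leq m$, we get $m=2d$ and $F=3m-1$. The gaps larger than $m$ are then $m+d,\ldots,2m-1$ and $F$, so $h=d+1$. The condition $m-h\leq2$ gives $d\leq3$, and thus $g=3d\leq9$.

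\smallskip
(ii) $x\geq1$ and $u\geq1$. Here $f-u\geq x+r$ and $f\geq x+r+1$, so
$$
\frac{f(f-u)}2\geq\frac{(x+r)^2}2+\frac{x+r}2\geq2xr+1.
$$
By~\eqref{eq:main} and~\eqref{eq:chain}, $\df(S)\geq1+ux\geq2$.

\smallskip
(iii) $x\geq1$, $u=0$ and $m>2d$. Here $f\geq x+r\geq2$ and $\ep_m=m-d\geq f$. If $f\geq3$, then~\eqref{eq:main} and Lemma~\ref{lem:sum} with $t=f-1$ give
$$
\df(S)\geq\frac{f(f-1)}2+f-2xr\geq\frac f2>1.
$$
If $f=2$, then $x=r=1$. At least one of $z$ and $v$ is positive. By~\eqref{eq:main}, we have $\df(S)\geq h-2\geq3$ when $z\geq1$, and $\df(S)\geq2(m-d)-2\geq3$ when $v\geq1$.

\smallskip
(iv) $x\geq1$, $u=0$ and $m=2d$. The defect is even, so it is $0$. By~\eqref{eq:main}, equality holds throughout~\eqref{eq:chain}. Thus $x=r$ and $f=2r$, the terms $\ep_1,\ldots,\ep_{m-2r}$ vanish, and the next $2r$ terms have sum $2r^2$. The first two of those $2r$ terms are equal, because $m-2r$ is even. By Lemma~\ref{lem:sum} they are at least $r$, and so all $2r$ terms equal $r$. Now~\eqref{eq:ai} gives
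$$
A=m+\bigl([0,d-r-1]\cup[d,d+r-1]\bigr).
$$
Lemma~\ref{lem:sum} also gives $2r=f\leq d$. Hence both intervals are nonempty, and
$$
A+A\supseteq2m+\bigl([0,2d-2r-2]\cup[d,2d-2]\bigr),\qquad 2d-2r-2\geq d-2.
$$
So the only integers in $[2m,3m-1]$ that can be open are $2m+d-1$ and $3m-1$. As $f=2r\geq2$, both are open and $r=1$. The first one is open only if $d-1>2d-4$, which forces $m=2d\leq4$.
\end{proof}

\subsection{The case of small perimeter}

\begin{lemma}\label{lem:ex2}
No semigroup with $g\geq10$ and $2m<F<3m-1$ is extremal.
\end{lemma}
\begin{proof}
Suppose that $S$ is such a semigroup, and use the notation of Section~\ref{sec:small}. If $p>h$, then Lemma~\ref{lem:three} makes the right side of~\eqref{eq:id2} at least $8$. Hence $p\leq h$, so~\eqref{eq:mid} and~\eqref{eq:ext} hold. From $m-h\leq2$ and $m=m'+p+q$ we obtain
$$
h-p\geq m'+q-2,\qquad\text{where }m'\geq2.
$$
If $q\geq1$, then $q(h-p)\leq1$ forces $q=1$ and $m'=2$. The prefix is then $13$ and $h=3$, contrary to~\eqref{eq:ext}.

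Therefore $q=0$, $p\geq1$ and $h'=h\geq5$. By~\eqref{eq:mid} and~\eqref{eq:crude},
\begin{equation}\label{eq:last}
\df(S')+pc'\leq\df(S)\leq1\quad\text{and}\quad\df(S')\geq(m'-2d')h-2c'r'.
\end{equation}
This leaves two possibilities for $c'$.
\begin{itemize}
\item If $c'=1$, then $p=1$, $\df(S')=0$ and $\df(S)=1$. Thus $m=h$, which means $r'=d'+1$ and $m'-2d'=2$. Now~\eqref{eq:last} gives $\df(S')\geq2h-2r'>0$, a contradiction.
\item If $c'=0$, then~\eqref{eq:prefix} and~\eqref{eq:last} force $m'=2d'$. Hence $d'=r'=h/2\geq3$. The integer $\df(S')=2(d'h'-\ewt(S'))$ is even and therefore $0$. By~\eqref{eq:ewt}, every $1$ of the prefix precedes every $3$. Then $\kappa_1=\kappa_{d'-1}=1$ and $\kappa_{d'}=3$, contrary to~\eqref{eq:kunz}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:max}}]
The case $g=0$ is trivial, so let $g\geq1$. The upper bound follows from Theorem~\ref{thm:mult},~\eqref{eq:id1} and~\eqref{eq:id2}. By Lemma~\ref{lem:two} and~\eqref{eq:id2}, a semigroup with $F<2m$ is extremal if and only if
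$$
\kappa=1^{m-h}2^h\quad\text{and}\quad|m-3h|\leq2.
$$
Such a semigroup exists in every genus. Indeed, $h=\lfloor(g+2)/4\rfloor$ and $m=g+1-h$ satisfy $m-h\geq1$ and $|m-3h|\leq2$, and the resulting word satisfies~\eqref{eq:kunz}. Since $m-h=2m-g-1$ and $m-3h=4m-3(g+1)$, these are the semigroups displayed in the theorem. For $g\geq10$, Lemmas~\ref{lem:ex1} and~\ref{lem:ex2} exclude all others.
\end{proof}

\section{Further remarks}\label{sec:4}

Three comments on the sharpness of our results are in order.
\begin{enumerate}
\item The condition $g\geq10$ in Theorem~\ref{thm:max} cannot be relaxed to $g\geq9$. The semigroups $\langle6,7,8\rangle$ and $\langle4,6,15\rangle$ have genus $9$ and effective weight $12=\lfloor100/8\rfloor$, and both satisfy $F>2m$.

\item Theorem~\ref{thm:mult} gives the exact maximum of the effective weight for prescribed $g$ and $m$ whenever $m\geq2h$, that is, whenever $3m\geq2(g+1)$. The maximum is then attained by the word $1^{m-h}2^h$. What is the exact maximum for smaller $m$?

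\item For $k\geq2$, the semigroup $\langle2k,2k+1,\ldots,3k-1\rangle$ has genus $3k$ and effective weight $k(k+1)$. For $j\geq0$, the semigroup with $\kappa=(13)^{j+1}(14)^j$ has genus $9j+3$ and effective weight $(3j+1)(3j+2)$. Both families satisfy $F\geq3m-1$ and $\ewt(S)=g(g+3)/9$. We do not know whether $\ewt(S)\leq g(g+3)/9$ holds for every semigroup with $F\geq3m-1$.
\end{enumerate}

\end{document}
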